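\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\wt}{\widetilde}
\newcommand{\fin}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\title{Pathwise convergence at the weak order for the discretization of the stochastic heat equation.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a parabolic equation with additive Gaussian noise in a Hilbert space $H$,
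$$
\dd X_t+AX_t\,\dd t=F(X_t)\,\dd t+Q^{1/2}\dd W_t,\quad X_0=x\in H,\quad t\in[0,T],
$$
and its approximation $X_h^N$ by finite elements and an implicit $\theta$-scheme. For $F=0$, Debussche and Printems proved that $|\E\,\varphi(X_h^N)-\E\,\varphi(X_T)|$ tends to zero with twice the strong order. We determine when the absolute value can be moved inside the expectation. For $0<\gamma<1$ and all test functions with two bounded derivatives, we prove
$$
\big(\E\,|\varphi(X_h^N)-\varphi(X_T)|^p\big)^{1/p}\le C\,p\,(h^{2\gamma}+\Delta t^\gamma),\quad p\ge1,
$$
under two spectral conditions on $Q$, which are also necessary when $F=0$. For the heat equation this covers every weak order obtained by Debussche and Printems in dimensions two and three. For space-time white noise in dimension one it gives the sharp rate $h+\Delta t^{1/2}$. For coloured noise in dimension one the weak order is not reached, and we find the exact exponent. The estimate fails for multiplicative noise.
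\end{abstract}

\section{Introduction}

This article concerns the error made on a quantity $\varphi(X_T)$ when the solution $X_T$ of a parabolic stochastic partial differential equation is replaced by a numerical approximation $X_h^N$. Two kinds of estimates are classical. Strong estimates bound the moments of $|X_h^N-X_T|$ (see \cite{DG}, \cite{walsh}, \cite{yan}). Weak estimates compare expectations. For the linear equation, Debussche and Printems \cite[Theorem 3.1]{DP} assume that $\Tr(A^{-\alpha})<\infty$ and that $A^\beta Q$ is bounded, with $\beta\ge0$ and $0<1-\alpha+\beta\le1$. They prove that
\begin{equation}\label{eq:DP}
|\E\,\varphi(X_h^N)-\E\,\varphi(X_T)|\le C(h^{2\gamma}+\Delta t^\gamma),\qquad \gamma<1-\alpha+\beta,
\end{equation}
when $\varphi$ has bounded first and second derivatives. This order is twice the strong one.

The result has been extended in many directions. For linear equations under other assumptions on the noise, see \cite{GKL}, \cite{KLL}, and see \cite{KLP} for the convergence of the covariance operators. For semilinear equations and multiplicative noise, see \cite{AKL}, \cite{AL}, \cite{BD}, \cite{CJK}, \cite{D} and the recent article \cite{ZZC}. Br\'ehier \cite{B} showed that over the class of Lipschitz test functions the weak order falls back to the strong one. He asked for smaller classes of nonsmooth test functions with better rates.

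All these weak estimates bound a difference of expectations. For the random variable $\varphi(X_h^N)-\varphi(X_T)$ itself, one usually combines the Lipschitz continuity of $\varphi$ with a strong estimate, as in the analysis of multilevel Monte Carlo methods (\cite{HHP}, \cite{lang}). Better rates are known for particular functionals, and these results are the closest to ours. Davie and Gaines \cite{DG} observed that the error may be smaller in a distributional sense. Gerencs\'er and Singh \cite{GS} proved this for finite differences and one dimensional equations of Allen--Cahn type: the rate is almost $1$ in a negative Besov norm, instead of $1/2$. This covers linear functionals with a regular weight, but a test function in \eqref{eq:DP} need not be continuous in any negative norm. Giles \cite{giles26} uses Fourier analysis to study the multilevel variances of three quadratic functionals, among them $|X_T|^2$, for the linear equation with white noise in dimension one.

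We show that the doubling of the order does not require taking the expectation. Under conditions which we characterize, it holds in every $L^p(\Omega)$ for all the test functions of \cite{DP}. The main tool is an inequality for two jointly Gaussian vectors (Proposition \ref{prop:gauss}). It says that the pathwise error on smooth functionals is controlled by the weak error and by the pathwise error on linear functionals. Its proof uses a variant of the rotation argument of Maurey and Pisier \cite{pisier} and the Gaussian change of variables formula (see \cite{UZ}). To include a drift, we write the solution as a function of the stochastic convolution, as Br\'ehier, Hairer and Stuart \cite{BHS} did for weak errors of spectral methods.

To describe the result, let $\mathcal O\subset\R^d$, $d=1,2,3$, be a bounded convex polyhedron and consider
\begin{equation}\label{eq:heat}
\frac{\partial u}{\partial t}-\Delta u=f(u)+Q^{1/2}\frac{\partial W}{\partial t}
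\end{equation}
with Dirichlet boundary conditions, where $f'$ and $f''$ are bounded and $\partial W/\partial t$ is a space-time white noise. Set $H=L^2(\mathcal O)$, $A=-\Delta$ and $X_t=u(\cdot,t)$. Assume that $A^\beta Q$ is bounded for some $\beta\ge0$ and that
\begin{equation}\label{eq:gstar}
\gamma_*=\min\Big(1+\beta-\frac d2,\ \frac{1+\beta}2\Big)
\end{equation}
belongs to $(0,1)$. For piecewise linear elements we obtain
$$
\|\varphi(X_h^N)-\varphi(X_T)\|_{L^p(\Omega)}\le C\,p\,(h^{2\gamma_*}+\Delta t^{\gamma_*}),\qquad p\ge1,
$$
with a matching lower bound when $f=0$, $Q=A^{-\beta}$ and the mesh is quasi-uniform.

The first number in \eqref{eq:gstar} is the limiting weak order in \eqref{eq:DP}. It equals $\gamma_*$ if $d=2,3$, and also if $d=1$ and $\beta=0$. In these cases the rate is the square of the one given by strong estimates. For white noise it is $h+\Delta t^{1/2}$ instead of $h^{1/2}+\Delta t^{1/4}$. If $d=1$ and $0<\beta<1$, the second number is the smaller one, so the pathwise order lies strictly between the strong and the weak orders. We also obtain almost sure rates, the leading term of the error, and a class of nonsmooth test functions as asked for in \cite{B}. We do not treat drifts which are only locally Lipschitz, and in the borderline case $\gamma=1$ we only obtain the orders below $1$.

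\section{Preliminaries}

\subsection{Operators and test functions.}

Let $H$ be a real separable Hilbert space with inner product $(\cdot,\cdot)$ and norm $|\cdot|$. We study
\begin{equation}\label{eq:spde}
\dd X_t+AX_t\,\dd t=F(X_t)\,\dd t+Q^{1/2}\dd W_t,\quad X_0=x\in H,\quad 0<t\le T,
\end{equation}
where $W$ is a cylindrical Wiener process. The operator $A$ is self-adjoint, with an orthonormal basis of eigenvectors $e_i$ and eigenvalues $0<\lambda_1\le\lambda_2\le\dots\to\infty$. We set $S(t)=e^{-tA}$, so that $\|A^sS(t)\|\le C(s)t^{-s}$ for $s\ge0$. For $\Lambda\ge0$, $\Pi_\Lambda$ is the orthogonal projector onto the closed span of the $e_i$ with $\lambda_i>\Lambda$.

The operator, Hilbert--Schmidt and trace norms are written $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. Recall that $\|B_1B_2\|_1\le\|B_1\|_2\|B_2\|_2$. The operator $Q$ is bounded, symmetric and non negative. It need not commute with $A$. We put
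$$
\omega(\Lambda)=\|\Pi_\Lambda A^{-1/2}Q^{1/2}\|_2^2=\sum_{\lambda_i>\Lambda}\frac{(Qe_i,e_i)}{\lambda_i}
$$
and always assume $\omega(0)<\infty$. This is the condition for the stochastic convolution to take values in $H$. Note that
\begin{equation}\label{eq:intomega}
\int_0^\Lambda\omega(\lambda)\,\dd\lambda=\sum_i(Qe_i,e_i)\min(1,\Lambda/\lambda_i).
\end{equation}

We assume that there are $\kappa_1\ge0$ and $\eta\in[0,1)$ such that $F:H\to H$ satisfies
\begin{equation}\label{eq:F}
\begin{gathered}
|F(y)-F(z)|\le\kappa_1|y-z|,\\
|A^{-\eta}(F(y+z)-2F(y)+F(y-z))|\le\kappa_1|z|^2.
\end{gathered}
\end{equation}
This holds for \eqref{eq:heat} with $d/4<\eta<1$, because $A^{-\eta}$ then maps $L^1(\mathcal O)$ boundedly into $L^2(\mathcal O)$. Equation \eqref{eq:spde} has a unique mild solution (see \cite{DPZ}).

Let $\psi$ be a real function on a Hilbert space $\cK$. We denote by $[\psi]_1$ its Lipschitz constant, and by $[\psi]_2$ the smallest constant such that
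$$
|\psi(y+z)-2\psi(y)+\psi(y-z)|\le[\psi]_2\,|z|_\cK^2,\qquad y,z\in\cK.
$$
We write $\psi\in C^{1,1}_b(\cK)$ if $[\psi]=[\psi]_1+[\psi]_2$ is finite. This class contains the space $C_b^2(\cK)$ of $C^2$ functions with bounded first and second derivatives, for which $[\psi]_2=\sup\|D^2\psi\|$. In neither class is $\psi$ itself required to be bounded. On $L^2(\mathcal O)$, the function $u\mapsto\int_{\mathcal O}g(u)$ is in $C_b^{1,1}$ when $g'$ and $g''$ are bounded.

\subsection{The stationary problem}

Let $V_h$, $0<h\le1$, be finite dimensional subspaces of $D(A^{1/2})$, and let $P_h$ be the orthogonal projector from $H$ onto $V_h$. Define $A_h$ on $V_h$ by $(A_hv,w)=(A^{1/2}v,A^{1/2}w)$ for $v,w\in V_h$. In particular $|A_h^{1/2}v|=|A^{1/2}v|$ on $V_h$. Our only assumption on these spaces is
\begin{equation}\label{eq:FE}
\|D_h\|\le\kappa_0h^2,\qquad\text{where } D_h=A^{-1}-A_h^{-1}P_h.
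\end{equation}
It is one of the assumptions of \cite{DP}. It holds for piecewise linear elements on shape regular meshes of a convex polyhedron. By Galerkin orthogonality,
\begin{equation}\label{eq:energy}
|A^{1/2}D_hv|^2=(D_hv,v)\le\kappa_0h^2|v|^2.
\end{equation}
For $a\ge0$ and $b>0$ we also have
\begin{equation}\label{eq:mono}
((a+bA_h)^{-1}P_hv,v)\le((a+bA)^{-1}v,v).
\end{equation}
Indeed, the two sides are the maxima of $2(v,w)-a|w|^2-b|A^{1/2}w|^2$ over $w\in V_h$ and over $w\in D(A^{1/2})$.

\subsection{The evolution problem}

Fix $\theta\in(1/2,1]$. Let $\Delta t=T/N\le1$, $t_n=n\Delta t$, $n(t)=\lfloor t/\Delta t\rfloor$ and
$$
\ep=h^2+\Delta t.
$$
Set $T_{h,\Delta t}=(I+\theta\Delta tA_h)^{-1}$ and $S_{h,\Delta t}=T_{h,\Delta t}(I-(1-\theta)\Delta tA_h)$. Both are contractions on $V_h$. For $0\le s<t\le T$ define the symmetric operators
$$
\wt S(t,s)=\begin{cases}S_{h,\Delta t}^{\,n(t)-n(s)-1}T_{h,\Delta t}P_h&\text{if }n(s)<n(t),\\ 0&\text{if }n(s)=n(t),\end{cases}
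$$
and $E(t,s)=S(t-s)-\wt S(t,s)$.

\begin{Lemma}\label{lem:det}
There is a constant $C=C(\theta,\kappa_0)$ such that, with $r=t-s$,
\begin{gather}
\|E(t,s)\|\le C\min(1,\ep/r),\qquad \|A^{1/2}E(t,s)\|\le C\min(r^{-1/2},\ep^{1/2}/r),\label{eq:E1}\\
\|E(t,s)A^{-1}\|\le C\ep\qquad\text{if } n(s)<n(t),\label{eq:E2}\\
\|S(t)-S_{h,\Delta t}^{\,n(t)}P_h\|\le C\min(1,\ep/t).\label{eq:E3}
\end{gather}
\end{Lemma}

These are classical smooth and nonsmooth data estimates (see \cite{thomee}). The appendix derives them from \eqref{eq:FE}.

\subsection{Stochastic integrals and a Gaussian inequality}

Let $\cU=L^2(0,T;H)$, with an orthonormal basis $(f_j)$. The variables $\xi_j=\int_0^T(f_j(s),\dd W_s)$ are independent standard Gaussians. If $L$ is a Hilbert--Schmidt operator from $\cU$ to a Hilbert space $\cK$, then $L\xi=\sum_j\xi_jLf_j$ is a centered Gaussian vector in $\cK$ with covariance $LL^*$. When $Lf=\int_0^T\Phi(s)f(s)\,\dd s$, we have $L\xi=\int_0^T\Phi(s)\,\dd W_s$.

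Given two such operators $L$ and $\wt L$, we set
\begin{equation}\label{eq:MGS}
M=L-\wt L,\qquad \Gamma=\tfrac12(L+\wt L)M^*,\qquad \Sigma=LL^*-\wt L\wt L^*=\Gamma+\Gamma^*.
\end{equation}
Let $\xi'$ be an independent copy of $\xi$ and $\zeta=(\xi,\xi')$. We join $\wt L\xi$ to $L\xi$ by the path
$$
L_u\zeta=\tfrac12(L+\wt L)\xi-\tfrac12M(\xi\cos u-\xi'\sin u),\qquad 0\le u\le\pi.
$$
Here $L_u$ acts on $\cU\times\cU$. Its derivative in $u$ satisfies $\dot L_u^*y=\frac12(\sin u\,M^*y,\cos u\,M^*y)$. Hence
\begin{equation}\label{eq:path}
\begin{gathered}
|\dot L_u^*y|=\tfrac12|M^*y|,\qquad L_u\dot L_u^*=\tfrac12\sin u\;\Gamma,\\
L_uL_u^*=\cos^2(u/2)\,\wt L\wt L^*+\sin^2(u/2)\,LL^*.
\end{gathered}
\end{equation}

\begin{Proposition}\label{prop:gauss}
Let $\psi\in C_b^{1,1}(\cK)$ and $\mathcal D=\psi(L\xi)-\psi(\wt L\xi)$.

{\rm(i)} We have $|\E\,\mathcal D|\le\frac12[\psi]_2\|\Sigma\|_1$.

{\rm(ii)} Let $\sigma\ge[\psi]_2\|\Gamma\|_2$ be such that $|\psi(y+Mf)-\psi(y)|\le\sigma|f|_\cU$ for all $y\in\cK$, $f\in\cU$. Then
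$$
\|\mathcal D\|_{L^p(\Omega)}\le\tfrac12[\psi]_2\|\Sigma\|_1+4p\sigma,\qquad p\ge1.
$$

{\rm(iii)} If $\psi\in C_b^2(\cK)$, then
\begin{equation}\label{eq:rep}
\mathcal D=\frac14\int_0^\pi\Tr\big(D^2\psi(L_u\zeta)\Sigma\big)\sin u\,\dd u+\Xi,
\end{equation}
where $\E\,\Xi=0$ and
$$
\|\Xi\|_{L^2(\Omega)}\le\frac12\int_0^\pi\Big(\|M^*D\psi(L_u\zeta)\|_{L^2(\Omega;\cU)}+[\psi]_2\|\Gamma\|_2\Big)\dd u.
$$
\end{Proposition}

\noindent{\bf Proof}

In (ii) we may assume $\sigma>[\psi]_2\|\Gamma\|_2$. Compose $L$ and $\wt L$ with the projector onto the span of $f_1,\dots,f_n$. As $n\to\infty$, the Gaussian vectors converge in every $L^p(\Omega;\cK)$, and the operators $\Gamma$ and $\Sigma$ converge in trace norm. It is therefore enough to treat the case where $\cU$ and $\cK$ are finite dimensional. In (i) and (ii) we may also assume $\psi\in C_b^2(\cK)$, since mollification preserves the bounds on $\psi$ and converges uniformly.

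Consider the vector field $g_u(w)=\dot L_u^*D\psi(L_uw)$ on $\cU\times\cU$, and put
$$
\Xi_u=(\zeta,g_u(\zeta))-\Tr\,Dg_u(\zeta),\qquad G_u(w)=\tfrac12\sin u\;D^2\psi(L_uw)\Gamma .
$$
We have $Dg_u=\dot L_u^*\,D^2\psi\,L_u$. By \eqref{eq:path} and cyclicity, for $j\ge1$ and $\lambda\in\R$,
$$
\Tr\big((Dg_u)^j\big)=\Tr(G_u^j),\qquad \det(I+\lambda Dg_u)=\det(I+\lambda G_u).
$$
Since $D^2\psi$ is symmetric, $\Tr\,G_u=\frac14\sin u\,\Tr(D^2\psi\,\Sigma)$. Moreover $\frac{\dd}{\dd u}\psi(L_u\zeta)=(\zeta,g_u(\zeta))$. This gives \eqref{eq:rep} with $\Xi=\int_0^\pi\Xi_u\,\dd u$. The integral in \eqref{eq:rep}, with its factor $\frac14$, is at most $\frac12[\psi]_2\|\Sigma\|_1$ in absolute value. Gaussian integration by parts gives
$$
\E\,\Xi_u=0,\qquad \E\,\Xi_u^2=\E|g_u(\zeta)|^2+\E\,\Tr\big(G_u(\zeta)^2\big).
$$
Statements (i) and (iii) follow.

Under the assumptions of (ii), we have $|g_u|\le\sigma/2$ and $\|G_u\|_2\le\sigma/2$. Take $\lambda=\pm1/\sigma$. The map $w\mapsto w+\lambda g_u(w)$ is injective. Indeed, suppose that $w$ and $w'$ have the same image, and apply $L_u$. The points $y=L_uw$ and $y'=L_uw'$ satisfy
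$$
|y-y'|\le\tfrac12|\lambda|\,\|\Gamma\|\,|D\psi(y)-D\psi(y')|\le\tfrac12|y-y'|.
$$
Thus $y=y'$, so $g_u(w)=g_u(w')$ and $w=w'$.

For a matrix $G$ with $\|G\|_2\le1/2$, we have $|\Tr(G^j)|\le2^{-j}$ for $j\ge2$. The series of the logarithm then gives $\det(I+G)\ge\exp(\Tr\,G-1/4)$. The range of our injective map has Gaussian measure at most $1$. So the change of variables formula yields
$$
1\ge\E\Big[\det(I+\lambda G_u(\zeta))\,e^{-\lambda(\zeta,g_u(\zeta))-\lambda^2|g_u(\zeta)|^2/2}\Big]\ge e^{-3/8}\,\E\,e^{-\lambda\Xi_u}.
$$
Using both signs, we get $\E\,e^{|\Xi_u|/\sigma}\le2e^{3/8}\le3$. Since $s^p\le(p/e)^pe^s$ for $s\ge0$, we deduce $\|\Xi_u\|_{L^p(\Omega)}\le3p\sigma/e$. We integrate over $u$ and use $3\pi/e<4$ to obtain (ii).\fin

The quantities in this proposition describe the error exactly, up to constants.

\begin{Corollary}\label{cor:equiv}
Let $Y=m+L\xi$ and $\wt Y=\wt m+\wt L\xi$, with $m,\wt m\in\cK$ and $\|L\|_2,\|\wt L\|_2\le\rho$. Let $\cE$ be the supremum of $\E|\varphi(Y)-\varphi(\wt Y)|$ over all $\varphi\in C_b^2(\cK)$ with $[\varphi]\le1$. There is $C=C(\rho)$ such that
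$$
C^{-1}\cE\le|m-\wt m|+\|\Sigma\|_1+\|M\|\le C\cE.
$$
\end{Corollary}

\noindent{\bf Proof}

The first inequality follows from Proposition \ref{prop:gauss} (ii) for $\varphi(m+\cdot)$, because $\|\Gamma\|_2\le\rho\|M\|$. Linear test functions give $\cE\ge|m-\wt m|$ and $\cE\ge\sqrt{2/\pi}\,\|M\|$.

Let $P$ be the spectral projector of $\Sigma$ for its positive eigenvalues, or for its negative ones. The function $\psi(y)=(1+|Py|^2)^{1/2}$ satisfies $[\psi]\le2$ and $D^2\psi=P\,D^2\psi\,P\ge\psi^{-3}P$. By \eqref{eq:path}, $\E|L_u\zeta|^2\le\rho^2$. Therefore \eqref{eq:rep} and Jensen's inequality give
$$
|\E\,\psi(L\xi)-\E\,\psi(\wt L\xi)|\ge\tfrac12(1+\rho^2)^{-3/2}\,|\Tr(P\Sigma)|.
$$
Testing with $\psi(\cdot-m)$ shows that the left side is at most $2\cE+|m-\wt m|\le3\cE$. Adding the results for the two choices of $P$ gives $\|\Sigma\|_1\le C\cE$.\fin

\section{Pathwise convergence of the implicit scheme.}

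\subsection{The scheme and the main results.}

We define $X_h^n\in V_h$ by $X_h^0=P_hx$ and
\begin{equation}\label{eq:scheme}
\begin{split}
X_h^{n+1}-X_h^n+\Delta t\,A_h\big(\theta X_h^{n+1}&+(1-\theta)X_h^n\big)\\
&=\Delta t\,P_hF(X_h^n)+P_hQ^{1/2}(W_{t_{n+1}}-W_{t_n}).
\end{split}
\end{equation}
For $F=0$ this is the scheme of \cite{DP}. We consider two conditions on the noise: for some $K$ and all $\Lambda>0$,
\begin{align}
\|\Pi_\Lambda A^{-1/2}Q^{1/2}\|_2^2&\le K\Lambda^{-\gamma},\label{eq:H1}\\
\|\Pi_\Lambda A^{-1/2}Q^{1/2}\|&\le K\Lambda^{-\gamma}.\label{eq:H2}
\end{align}
The first is weaker than the usual assumption $\|A^{(\gamma-1)/2}Q^{1/2}\|_2<\infty$. The second always holds when $\gamma\le1/2$, since $Q$ is bounded.

\begin{Theorem}\label{theo:main}
Let $0<\gamma<1$, $1/2<\theta\le1$, $T>0$ and $x\in H$. Assume \eqref{eq:F}, \eqref{eq:FE}, \eqref{eq:H1} and \eqref{eq:H2}. There is a constant $C$ such that
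\begin{equation}\label{eq:main}
\|\varphi(X_h^N)-\varphi(X_T)\|_{L^p(\Omega)}\le C\,p\,[\varphi]\,(h^{2\gamma}+\Delta t^\gamma)
\end{equation}
for all $\varphi\in C_b^{1,1}(H)$, $p\ge1$, $h\le1$ and $\Delta t=T/N\le1$. Without \eqref{eq:H2}, we still have
\begin{equation}\label{eq:weak}
|\E\,\varphi(X_h^N)-\E\,\varphi(X_T)|\le C\,[\varphi]\,(h^{2\gamma}+\Delta t^\gamma).
\end{equation}
\end{Theorem}

The point of the theorem is \eqref{eq:main}. The bound \eqref{eq:weak} is a by-product of the proof and contains \eqref{eq:DP}. To state the converse, let $\cE(h,N)$ be the supremum of $\E|\varphi(X_h^N)-\varphi(X_T)|$ over all $\varphi\in C_b^2(H)$ with $[\varphi]\le1$.

\begin{Theorem}\label{theo:sharp}
Let $F=0$ and $1/2<\theta\le1$, and assume \eqref{eq:FE}.

{\rm(i)} Let $0<\gamma<1$. Suppose that for each $\varphi\in C_b^2(H)$ there is $C(\varphi)$ such that
$$
\E|\varphi(X_h^N)-\varphi(X_T)|\le C(\varphi)(h^{2\gamma}+\Delta t^\gamma)\qquad\text{for all }h,\Delta t\le1.
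$$
Then \eqref{eq:H1} and \eqref{eq:H2} hold.

{\rm(ii)} Suppose that $\lambda_i/i^{2/d}$ stays between two positive constants, that $h^d\dim V_h$ is bounded, and that $Q=A^{-\beta}$ with $\beta\ge0$. If the number $\gamma_*$ in \eqref{eq:gstar} belongs to $(0,1)$, there are $c,C>0$ such that for all $h,\Delta t\le1$,
$$
c\,(h^{2\gamma_*}+\Delta t^{\gamma_*})\le\cE(h,N)\le C\,(h^{2\gamma_*}+\Delta t^{\gamma_*}).
$$
\end{Theorem}

\begin{Example}\label{ex:DP}\rm
Suppose that $A^\beta Q$ is bounded, with $\beta\ge0$. Then $Q^2\le CA^{-2\beta}$. The square root is operator monotone, so $A^{\beta/2}Q^{1/2}$ is bounded. Therefore
$$
\omega(\Lambda)\le C\sum_{\lambda_i>\Lambda}\lambda_i^{-1-\beta},\qquad \|\Pi_\Lambda A^{-1/2}Q^{1/2}\|\le C\Lambda^{-(1+\beta)/2}.
$$
If also $\Tr(A^{-\alpha})<\infty$, then \eqref{eq:H1} holds for $0<\gamma\le1-\alpha+\beta$, and \eqref{eq:H2} holds for $0<\gamma\le(1+\beta)/2$. Thus \eqref{eq:main} holds on the whole range of \eqref{eq:DP} as soon as $1+\beta\le2\alpha$. Since $\beta\le\alpha$ in \eqref{eq:DP}, this is automatic when $\alpha\ge1$. If $\lambda_i\ge ci^{2/d}$, as for the Laplacian, and $1+\beta>d/2$, the sum above is $O(\Lambda^{-(1+\beta-d/2)})$. Both conditions then hold with $\gamma=\gamma_*$.
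\end{Example}

\subsection{Proof of Theorem \ref{theo:main}.}

Constants do not depend on $h$, $N$, $p$ or $\varphi$. Note that $\ep\le2$ and $\ep^\gamma\le h^{2\gamma}+\Delta t^\gamma$. Condition \eqref{eq:H2} is used only in Step 5.

\medskip
{\bf Step 1:} The solution as a function of the stochastic convolution.

Let $\mu=\delta_T+(T-t)^{-\eta}\dd t$, a finite measure on $[0,T]$, and let $\cK=L^2([0,T],\mu;H)$. Each $z\in\cK$ has a well defined value $z_T$, and
$$
|z|_*:=|z_T|+\int_0^T|z_t|\,\dd t\le C|z|_\cK.
$$
For $z\in\cK$, let $U=\Theta(z)$ be the solution of
$$
U_t=S(t)x+\int_0^tS(t-s)F(U_s)\,\dd s+z_t.
$$
It is obtained by Picard iteration for $U-z$ in $C([0,T];H)$. We set $\psi(z)=\varphi(\Theta(z)_T)$ and claim that
\begin{equation}\label{eq:psi}
|\psi(z+w)-\psi(z)|\le C[\varphi]\,|w|_*,\qquad [\psi]_2\le C[\varphi].
\end{equation}

We use Gronwall's lemma in the following form. If $a,b\ge0$ are integrable and $a_t\le b_t+\kappa_1\int_0^ta_s\dd s$ for $\mu$-almost every $t$, then $a_t\le b_t+C\int_0^Tb_s\dd s$ for these $t$. Applied to $y=\Theta(z+w)-U$, it gives
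$$
|y_t|\le|w_t|+C\int_0^T|w_s|\,\dd s.
$$
This proves the first bound in \eqref{eq:psi}, and also $|y|_\cK\le C|w|_\cK$.

Now write $\Theta(z-w)=U-y+v$. Then
$$
v_t=\int_0^tS(t-s)\big(F(U_s+y_s)-2F(U_s)+F(U_s-y_s+v_s)\big)\dd s.
$$
By \eqref{eq:F},
$$
|v_t|\le C\int_0^t(t-s)^{-\eta}|y_s|^2\dd s+\kappa_1\int_0^t|v_s|\,\dd s.
$$
Gronwall's lemma and the choice of $\mu$ give $|v_T|\le C|y|_\cK^2$. Hence
$$
|\psi(z+w)-2\psi(z)+\psi(z-w)|\le[\varphi]_2|y_T|^2+[\varphi]_1|v_T|\le C[\varphi]\,|w|_\cK^2,
$$
which completes the proof of \eqref{eq:psi}.

\medskip
{\bf Step 2:} Decomposition of the error.

Define $L,\wt L:\cU\to\cK$ by
$$
(Lf)_t=\int_0^tS(t-s)Q^{1/2}f(s)\,\dd s,\qquad(\wt Lf)_t=\int_0^t\wt S(t,s)Q^{1/2}f(s)\,\dd s.
$$
They are Hilbert--Schmidt, because $\omega(0)<\infty$ and $V_h$ is finite dimensional. The vectors $Z=L\xi$ and $\wt Z=\wt L\xi$ are the paths of the exact and discrete stochastic convolutions. We use the notation \eqref{eq:MGS}. The kernel of $M$ is $E(t,s)Q^{1/2}$.

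We have $X=\Theta(Z)$. By \eqref{eq:scheme}, the process $\wt X_t=X_h^{n(t)}$ satisfies
\begin{equation}\label{eq:mild}
\wt X_t=S_{h,\Delta t}^{\,n(t)}P_hx+\int_0^t\wt S(t,s)F(\wt X_s)\,\dd s+\wt Z_t.
\end{equation}
In other words $\wt X=\Theta(\wt Z+\cR)$, where
$$
\cR_t=\big(S_{h,\Delta t}^{\,n(t)}P_h-S(t)\big)x-\int_0^tE(t,s)F(\wt X_s)\,\dd s.
$$
Consequently
\begin{equation}\label{eq:split}
\varphi(X_T)-\varphi(X_h^N)=\big(\psi(Z)-\psi(\wt Z)\big)+\big(\psi(\wt Z)-\psi(\wt Z+\cR)\big)=\mathcal D+\mathcal D'.
\end{equation}

\medskip
{\bf Step 3:} Hilbert--Schmidt bounds and estimate of $\mathcal D'$.

By \eqref{eq:intomega} and \eqref{eq:H1}, $\|(I-\Pi_\Lambda)Q^{1/2}\|_2^2\le C\Lambda^{1-\gamma}$. Let $B$ be a symmetric operator such that $A^{1/2}B$ is bounded. Since $B\Pi_\Lambda=(A^{1/2}B)^*\Pi_\Lambda A^{-1/2}$, we get
$$
\|BQ^{1/2}\|_2\le C\big(\Lambda^{(1-\gamma)/2}\|B\|+\Lambda^{-\gamma/2}\|A^{1/2}B\|\big).
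$$
We apply this to $B=AS(\tau)$ with $\Lambda=1/\tau$, and to $B=E(t,s)$ with $\Lambda=1/\min(t-s,\ep)$. With \eqref{eq:E1}, this gives
\begin{equation}\label{eq:HS}
\|AS(\tau)Q^{1/2}\|_2\le C\tau^{(\gamma-3)/2},\qquad\|E(t,s)Q^{1/2}\|_2\le C\,k(t-s),
\end{equation}
where
$$
k(r)=\min\big(r^{(\gamma-1)/2},\ \ep^{(1+\gamma)/2}/r\big)\ \text{ for }r>0,\qquad k(r)=0\ \text{ for }r\le0.
$$
As $\int k^2=(1+1/\gamma)\ep^\gamma$, we obtain
\begin{equation}\label{eq:M2}
\sup_t\E|Z_t-\wt Z_t|^2+\|M\|_2^2\le C\ep^\gamma.
\end{equation}

In particular $\E|\wt Z_t|^2\le C$. Since $\wt Z_t$ is Gaussian, $\|\wt Z_t\|_{L^p(\Omega;H)}\le C\sqrt p$. Gronwall's lemma in \eqref{eq:mild} then yields
\begin{equation}\label{eq:moments}
\sup_t\|\wt X_t\|_{L^p(\Omega;H)}\le C\sqrt p.
\end{equation}
We use \eqref{eq:E1}, \eqref{eq:E3} and $\min(1,\ep/r)\le(\ep/r)^\gamma$ to find $\|\cR_t\|_{L^p(\Omega;H)}\le C\ep^\gamma(t^{-\gamma}+\sqrt p)$. By \eqref{eq:psi},
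\begin{equation}\label{eq:Dprime}
\|\mathcal D'\|_{L^p(\Omega)}\le C\sqrt p\,[\varphi]\,\ep^\gamma.
\end{equation}

\medskip
{\bf Step 4:} Estimate of $\Gamma$ in trace norm.

We prove that
\begin{equation}\label{eq:Gamma}
\|\Gamma\|_1\le C\ep^\gamma.
\end{equation}
Since $\Gamma=LM^*-\frac12MM^*$, by \eqref{eq:M2} it is enough to bound $LM^*$. The inequality $\|LM^*\|_1\le\|L\|_2\|M\|_2$ only gives $\ep^{\gamma/2}$, so we first split $L$ according to time scales.

Extend $f\in\cU$ by zero. From $S(r)=\int_r^\infty AS(\tau)\dd\tau$ we get
$$
(Lf)_t=\int_0^\infty AS(\tau)Q^{1/2}\int_{t-\tau}^tf(s)\,\dd s\,\dd\tau.
$$
A dyadic interval is an interval $[j\ell,(j+1)\ell)$ with $j\in\mathbb Z$ and $\ell\in2^{\mathbb Z}$. The open interval $(t-\tau,t)$ is the disjoint union of its maximal dyadic subintervals. These have length at most $\tau$, and there are at most two of each length. For a dyadic interval $J$, let $B(J,\tau)$ be the set of $t\in[0,T]$ for which $J$ is one of them. Then $\sum_{|J|=\ell}\mu(B(J,\tau))\le2\mu([0,T])$.

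Define $I_J:\cU\to H$ and $U_{J,\tau}:H\to\cK$ by
$$
I_Jf=\int_Jf(s)\,\dd s,\qquad U_{J,\tau}v=\mathbf 1_{B(J,\tau)}\,AS(\tau)Q^{1/2}v.
$$
With \eqref{eq:HS} we obtain
$$
Lf=\sum_{\ell\in2^{\mathbb Z}}\int_\ell^\infty\sum_{|J|=\ell}U_{J,\tau}I_Jf\,\dd\tau,\qquad\sum_{|J|=\ell}\|U_{J,\tau}\|_2^2\le C\tau^{\gamma-3}.
$$
This expansion converges absolutely in $\cK$, because $\sum_{|J|=\ell}|I_Jf|^2\le\min(\ell,T)|f|_\cU^2$ and $0<\gamma<1$.

Next, $(MI_J^*v)_t=\int_{J\cap[0,t)}E(t,s)Q^{1/2}v\,\dd s$. By \eqref{eq:HS} again,
$$
\sum_{|J|=\ell}\|MI_J^*\|_2^2\le Ca_\ell^2,\qquad\text{where } a_\ell^2=\sup_t\sum_{|J|=\ell}\Big(\int_Jk(t-s)\,\dd s\Big)^2.
$$
We have $\|U_{J,\tau}I_JM^*\|_1\le\|U_{J,\tau}\|_2\|MI_J^*\|_2$. We apply the Cauchy--Schwarz inequality in $J$ and integrate in $\tau$:
$$
\|LM^*\|_1\le C\sum_{\ell\in2^{\mathbb Z}}\ell^{(\gamma-1)/2}a_\ell.
$$

For $\ell\le\ep$ we use $a_\ell^2\le\ell\int k^2\le C\ell\ep^\gamma$. Let $\ell>\ep$. The interval containing $t$ and the one before it contribute at most $(\int_0^{2\ell}k)^2$ to the sum defining $a_\ell^2$. The $j$-th interval to the left of these two is at distance at least $j\ell$ from $t$, and contributes at most $\ep^{1+\gamma}j^{-2}$. Thus $a_\ell\le C\ep^{(1+\gamma)/2}(1+\log(\ell/\ep))$. Altogether,
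$$
\|LM^*\|_1\le C\ep^\gamma\Big(\sum_{\ell\le\ep}(\ell/\ep)^{\gamma/2}+\sum_{\ell>\ep}(\ell/\ep)^{(\gamma-1)/2}\big(1+\log(\ell/\ep)\big)\Big)\le C\ep^\gamma.
$$
This proves \eqref{eq:Gamma}. Note that \eqref{eq:M2} and \eqref{eq:Gamma} hold for any finite measure $\mu$.

\medskip
{\bf Step 5:} Estimate of $M$.

Let $\nu=\max(\gamma,1/2)$. We have
\begin{equation}\label{eq:blocks}
\|\Pi_\Lambda Q^{1/2}\|\le C\Lambda^{1/2-\nu},\qquad\|A(I-\Pi_\Lambda)Q^{1/2}\|\le C\Lambda^{3/2-\nu}.
\end{equation}
For $\nu=1/2$ this holds because $Q$ is bounded. For $\nu>1/2$, condition \eqref{eq:H2} gives $\|(\Pi_\lambda-\Pi_{2\lambda})Q^{1/2}\|\le C\lambda^{1/2-\nu}$, and we sum over $\lambda=2^j\Lambda$ with $j\ge0$ and with $j<0$ respectively.

Let $n(s)<n(t)$ and take $\Lambda=1/(t-s+\ep)$. By \eqref{eq:E1}, \eqref{eq:E2} and \eqref{eq:blocks},
\begin{equation}\label{eq:Eop}
\begin{split}
\|E(t,s)Q^{1/2}\|&\le\|E(t,s)A^{-1}\|\,\|A(I-\Pi_\Lambda)Q^{1/2}\|+\|E(t,s)\|\,\|\Pi_\Lambda Q^{1/2}\|\\
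&\le C\ep\,(t-s+\ep)^{\nu-3/2}.
\end{split}
\end{equation}
Since $\nu<1$, the integral in $s$ of the square of this bound is at most $C\ep^{2\nu}$. Hence
$$
|(Mf)_t|\le C\ep^\nu|f|_\cU+C\int_{t_{n(t)}}^t|f(s)|\,\dd s.
$$
The last term vanishes at $t=T$, and its integral over $(0,T)$ is at most $C\Delta t\,|f|_\cU$. We deduce
\begin{equation}\label{eq:Mop}
|Mf|_*\le C\ep^\gamma|f|_\cU.
\end{equation}

\medskip
{\bf Conclusion:} We have $\|\Sigma\|_1\le2\|\Gamma\|_1$ and $\|\Gamma\|_2\le\|\Gamma\|_1$. By \eqref{eq:psi} and \eqref{eq:Gamma}, Proposition \ref{prop:gauss} (i) gives $|\E\,\mathcal D|\le C[\varphi]\ep^\gamma$. With \eqref{eq:Mop}, part (ii) applies with $\sigma=C[\varphi]\ep^\gamma$ and gives $\|\mathcal D\|_{L^p(\Omega)}\le Cp[\varphi]\ep^\gamma$. Inserting these bounds and \eqref{eq:Dprime} in \eqref{eq:split} proves \eqref{eq:weak} and \eqref{eq:main}.\fin

\subsection{Proof of Theorem \ref{theo:sharp}.}\label{sec:sharp}

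We now take $\mu=\delta_T$, so that $\cK=H$. Then $X_T=m+L\xi$ and $X_h^N=\wt m+\wt L\xi$, with $m=S(T)x$ and $\wt m=S_{h,\Delta t}^NP_hx$.

\medskip
{\bf Step 1:} Two lower bounds.

Write $S_{h,\Delta t}=R(\Delta tA_h)$, where $R(z)=1-z/(1+\theta z)$. For $z>0$,
$$
\sum_{j\ge0}\frac{z\,R(z)^{2j}}{(1+\theta z)^2}=\frac1{2+(2\theta-1)z}.
$$
With \eqref{eq:mono}, this gives $\|\wt L\|_2^2\le\frac12\Tr(QA_h^{-1}P_h)\le\frac12\omega(0)$. Also $\|L\|_2^2\le\frac12\omega(0)$. So Corollary \ref{cor:equiv} yields $\|\Sigma\|_1+\|M\|\le C\cE(h,N)$, uniformly in $h$ and $N$.

The same identity, with \eqref{eq:mono} and \eqref{eq:intomega}, gives
$$
\|A^{1/2}\wt L\|_2^2\le\Tr\big(Q(2+(2\theta-1)\Delta tA_h)^{-1}P_h\big)\le C\int_0^{1/\Delta t}\omega(\lambda)\,\dd\lambda.
$$
On the other hand,
$$
\tfrac12(1-e^{-2\lambda_1T})\,\omega(\Lambda)\le\|\Pi_\Lambda L\|_2^2=\Tr(\Pi_\Lambda\Sigma)+\|\Pi_\Lambda\wt L\|_2^2,
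$$
and $\|\Pi_\Lambda\wt L\|_2^2\le\Lambda^{-1}\|A^{1/2}\wt L\|_2^2$. Therefore, for all $\Lambda>0$,
\begin{equation}\label{eq:low1}
\omega(\Lambda)\le C\cE(h,N)+\frac C\Lambda\int_0^{1/\Delta t}\omega(\lambda)\,\dd\lambda.
\end{equation}

For $v\in H$, let $f$ be equal to $\Delta t^{-1/2}v$ on $(T-\Delta t/2,T)$, to $-\Delta t^{-1/2}v$ on $(T-\Delta t,T-\Delta t/2)$, and to $0$ elsewhere. Then $|f|_\cU=|v|$ and $\wt Lf=0$, so
$$
Mf=Lf=\Delta t^{-1/2}(I-S(\Delta t/2))^2A^{-1}Q^{1/2}v.
$$
On the range of $\Pi_{1/\Delta t}$ we have $I-S(\Delta t/2)\ge1-e^{-1/2}$. Hence
\begin{equation}\label{eq:low2}
\|\Pi_{1/\Delta t}A^{-1}Q^{1/2}\|\le C\Delta t^{1/2}\,\cE(h,N).
\end{equation}

\medskip
{\bf Step 2:} Proof of (i).

The functions $\varphi\in C_b^2(H)$ with $\varphi(0)=0$ form a Banach space for the norm $[\varphi]$. The uniform boundedness principle gives $\cE(h,N)\le C(h^{2\gamma}+\Delta t^\gamma)$. We take $h=\Delta t^{1/2}$. It is enough to prove \eqref{eq:H1} and \eqref{eq:H2} for large $\Lambda$.

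Let $\omega^*(\Lambda)=\sup_{\lambda\le\Lambda}\lambda^\gamma\omega(\lambda)$, which is finite and nondecreasing. Let $b\ge1$. For large $\Lambda$, choose $N$ with $\Lambda/(2b)\le1/\Delta t\le\Lambda/b$. Then \eqref{eq:low1} gives
$$
\Lambda^\gamma\omega(\Lambda)\le Cb^\gamma+Cb^{\gamma-1}\omega^*(\Lambda),
$$
with $C$ independent of $b$. Fix $b$ so that $Cb^{\gamma-1}\le1/2$. It follows that $\omega^*$ is bounded, which is \eqref{eq:H1}.

The same choice of $N$ with $b=1$ in \eqref{eq:low2} gives $\|\Pi_\Lambda A^{-1}Q^{1/2}\|\le C\Lambda^{-1/2-\gamma}$. Thus
$$
\|\Pi_\Lambda A^{-1/2}Q^{1/2}\|\le\sum_{j\ge0}(2^{j+1}\Lambda)^{1/2}\,\|\Pi_{2^j\Lambda}A^{-1}Q^{1/2}\|\le C\Lambda^{-\gamma},
$$
which is \eqref{eq:H2}.

\medskip
{\bf Step 3:} Proof of (ii).

The upper bound follows from Theorem \ref{theo:main} and Example \ref{ex:DP}. Put $\gamma_1=1+\beta-d/2$ and $\gamma_2=(1+\beta)/2$.

The left side of \eqref{eq:low2} is at least $c\Delta t^{1+\beta/2}$, so $\cE(h,N)\ge c\Delta t^{\gamma_2}$. We have $\omega(\Lambda)\le C\Lambda^{-\gamma_1}$ for $\Lambda>0$, and $\omega(\Lambda)\ge c\Lambda^{-\gamma_1}$ for $\Lambda\ge1$. If $\gamma_*=\gamma_1$, then $\gamma_1<1$, and \eqref{eq:low1} with $\Lambda=b/\Delta t$ gives
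$$
(c\,b^{-\gamma_1}-Cb^{-1})\Delta t^{\gamma_1}\le C\cE(h,N).
$$
We choose $b$ large. In all cases $\cE(h,N)\ge c\Delta t^{\gamma_*}$.

Choose an integer $n\ge\dim V_h$ with $h^{-d}\le n\le Ch^{-d}$. The span of $e_1,\dots,e_{2n}$ contains $n$ orthonormal vectors $v_j$ orthogonal to $V_h$. They satisfy $\wt L^*v_j=0$. Since $LL^*\ge cA^{-1-\beta}$,
$$
(\Sigma v_j,v_j)=|M^*v_j|_\cU^2=|L^*v_j|_\cU^2\ge c\lambda_{2n}^{-1-\beta}\ge ch^{2(1+\beta)}.
$$
Hence $\|\Sigma\|_1\ge ch^{2\gamma_1}$ and $\|M\|\ge ch^{2\gamma_2}$. Thus $\cE(h,N)\ge ch^{2\gamma_*}$.\fin

\subsection{Consequences and limitations.}

Unlike a weak estimate, \eqref{eq:main} is preserved under composition with Lipschitz functions.

\begin{Corollary}
Let the assumptions of Theorem \ref{theo:main} hold, and let $[\varphi],[\varphi_1],\dots,[\varphi_n]\le1$.

{\rm(i)} For any sequence $(h_j,N_j)$ of discretizations, almost surely
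$$
|\varphi(X_{h_j}^{N_j})-\varphi(X_T)|\le C(h_j^{2\gamma}+\Delta t_j^\gamma)\log j\qquad\text{for all large }j.
$$

{\rm(ii)} If $g:\R^n\to\R$ is $1$-Lipschitz for the maximum norm and $\Phi=g(\varphi_1,\dots,\varphi_n)$, then
$$
\E|\Phi(X_h^N)-\Phi(X_T)|\le C(1+\log n)\,\ep^\gamma.
$$

{\rm(iii)} If $\varphi(X_T)$ has a density bounded by $\rho$, then
$$
\sup_{a\in\R}\E\,\big|\mathbf 1_{\{\varphi(X_h^N)\le a\}}-\mathbf 1_{\{\varphi(X_T)\le a\}}\big|\le C(1+\rho)\,\ep^\gamma\log(6/\ep).
$$

{\rm(iv)} If $\Phi\in C^2(H)$ and $\|D^2\Phi\|$ has polynomial growth, then
$$
\|\Phi(X_h^N)-\Phi(X_T)\|_{L^p(\Omega)}\le C(p,\Phi)\,\ep^\gamma,\qquad p\ge1.
$$
\end{Corollary}

\noindent{\bf Proof}

By \eqref{eq:main} and Markov's inequality, $\mathbb P(|\varphi(X_h^N)-\varphi(X_T)|>Cp\,\ep^\gamma)\le e^{-p}$ for $p\ge1$. For (i), take $p=2\log j$ and use the Borel--Cantelli lemma. For (iii), take $p=\log(6/\ep)$ and note that $\mathbb P(|\varphi(X_T)-a|\le Cp\,\ep^\gamma)\le2C\rho p\,\ep^\gamma$. For (ii), bound the maximum of the $n$ errors by their $\ell^p$ norm, with $p=1+\log n$.

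For (iv), choose a smooth $\chi$ supported in $[-1,1]$ with $\sum_{j\ge0}\chi(s-j)=1$ for $s\ge0$. Let $\Phi_j(y)=\Phi(y)\chi(|y|^2-j)$. Then $[\Phi_j]$ grows polynomially in $j$. The error for $\Phi_j$ vanishes unless $\max(|X_T|^2,|X_h^N|^2)\ge j-1$. By \eqref{eq:moments} and the same bound for $X_T$, the probability of this event decays faster than any power of $j$, uniformly in $h$ and $N$. We apply the Cauchy--Schwarz inequality and \eqref{eq:main} with exponent $2p$, and sum over $j$.\fin

Estimate \eqref{eq:main} also shows that the level variances of the standard multilevel Monte Carlo estimator are $O(\ep^{2\gamma})$. Take white noise in dimension one, with $\Delta t$ of order $h^2$ and a cost $O(h^{-3})$ per sample. The complexity theorem \cite[Theorem 2.1]{giles15} then gives the cost $O(\delta^{-3})$ for a root mean square error $\delta$. The variance bound deduced from the strong order gives $O(\delta^{-4})$.

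For a fixed test function, the leading term of the error can be identified.

\begin{Proposition}
Let the assumptions of Theorem \ref{theo:main} hold with $F=0$, and let $\varphi\in C_b^2(H)$. Set $\Sigma=\mathrm{Cov}(X_T)-\mathrm{Cov}(X_h^N)$. As $\ep\to0$,
$$
\varphi(X_T)-\varphi(X_h^N)=\tfrac12\Tr\big(D^2\varphi(X_T)\Sigma\big)+o(\ep^\gamma)\quad\text{in }L^2(\Omega).
$$
\end{Proposition}

\noindent{\bf Proof}

We use the notation of Section \ref{sec:sharp} and $\psi=\varphi(m+\cdot)$. By \eqref{eq:E3}, $|m-\wt m|\le C\ep$, so it is enough to expand $\mathcal D$ in \eqref{eq:rep}. By \eqref{eq:M2}, $\E|L_u\zeta-L\xi|^2\le\|M\|_2^2\to0$. Since $D^2\psi$ is bounded and continuous and $\|\Sigma\|_1\le C\ep^\gamma$, the first term in \eqref{eq:rep} equals $\frac12\Tr(D^2\varphi(X_T)\Sigma)+o(\ep^\gamma)$.

By \eqref{eq:Mop}, the operators $\ep^{-\gamma}M$ are uniformly bounded. We have $|Mf|=O(\ep)$ if $f$ vanishes near $T$, by \eqref{eq:E1}. We have $|M^*v|_\cU=O(\ep)$ if $v\in D(A)$, by \eqref{eq:E2}. By density, $\ep^{-\gamma}M$ and $\ep^{-\gamma}M^*$ tend strongly to zero. Since $D\psi(L_u\zeta)\to D\psi(L\xi)$ in $L^2(\Omega;H)$ uniformly in $u$, it follows that $\|M^*D\psi(L_u\zeta)\|_{L^2(\Omega;\cU)}=o(\ep^\gamma)$. As $L$ is a fixed Hilbert--Schmidt operator, also
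$$
\|\Gamma\|_2\le\|ML^*\|_2+\|M\|\,\|M\|_2=o(\ep^\gamma).
$$
Proposition \ref{prop:gauss} (iii) gives $\|\Xi\|_{L^2(\Omega)}=o(\ep^\gamma)$.\fin

\begin{Remark}\rm
Suppose that $F=0$ and that \eqref{eq:H1}, \eqref{eq:H2} hold with some $\gamma\in(1,3/2)$. Then \eqref{eq:main} holds with the rate $h^2+\Delta t$. Indeed, \eqref{eq:blocks} and \eqref{eq:Eop} remain valid with $\nu=\gamma$. Their proof also gives them in Hilbert--Schmidt norm with $\nu=\gamma/2$, and in particular $\|Q^{1/2}\|_2<\infty$. For $\mu=\delta_T$ we obtain $\|M\|\le C\ep$ and
$$
\|\Gamma\|_1\le\|Q^{1/2}\|_2\int_0^T\|E(T,s)Q^{1/2}\|_2\,\dd s\le C\ep.
$$
We conclude with Proposition \ref{prop:gauss} and \eqref{eq:E3}.
\end{Remark}

Finally, Theorem \ref{theo:main} does not extend to multiplicative noise.

\begin{Example}\rm
On $\mathcal O=(0,1)$, consider $\dd X+AX\,\dd t=X\,\dd W$ with space-time white noise and $X_0=e_1$. Replace the right side of \eqref{eq:scheme} by $P_h(X_h^n(W_{t_{n+1}}-W_{t_n}))$. Let $G$ be the Dirichlet heat kernel. In the Wiener chaos expansion of $(X_T,e_1)$, the double It\^o integral has the kernel
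$$
e^{-\lambda_1(T-t+s)}\,e_1(y)\,G_{t-s}(y,y')\,e_1(y'),\qquad s<t.
$$
The variable $(X_h^N,e_1)$ is affine in each noise increment. So its kernel vanishes when $s$ and $t$ lie in the same time step. We have $G_r(y,y')\ge cr^{-1/2}$ for $r\le1$, $y,y'\in[1/4,3/4]$ and $|y-y'|\le\sqrt r$. The It\^o isometry therefore gives
$$
\E\,(X_T-X_h^N,e_1)^2\ge cN\int_0^{\Delta t}\!\!\int_0^t(t-s)^{-1/2}\dd s\,\dd t\ge c\,\Delta t^{1/2}
$$
for every $h$. Thus the order in time in $L^2(\Omega)$ is at most $1/4$, even for a linear test function. By contrast, the implicit Euler scheme has every weak order below $1/2$ (see \cite{D}).
\end{Example}

\section*{Appendix.}

We prove Lemma \ref{lem:det} by treating space and time separately.

Let $E_h(r)=S(r)-e^{-rA_h}P_h$. Let $\mathcal C$ be the contour formed by the arc $|z|=1/r$, $|\arg z|\le3\pi/4$, and the rays $\arg z=\pm3\pi/4$, $|z|\ge1/r$. Then $E_h(r)=\frac1{2\pi i}\int_{\mathcal C}e^{zr}G_h(z)\,\dd z$, where
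$$
G_h(z)=(z+A)^{-1}-(z+A_h)^{-1}P_h=\big(I-z(z+A_h)^{-1}P_h\big)\,D_h\,A(z+A)^{-1}.
$$
On $\mathcal C$ we have $|z+\lambda|\ge c(|z|+\lambda)$ for $\lambda\ge0$. By \eqref{eq:FE} and \eqref{eq:energy},
$$
\|G_h(z)\|\le Ch^2,\quad\|G_h(z)A^{-1}\|\le Ch^2/|z|,\quad\|A^{1/2}G_h(z)\|\le C(h+h^2|z|^{1/2}).
$$
We integrate these bounds over $\mathcal C$. For $r\le h^2$ we also use $\|E_h(r)\|\le2$ and $\|A^{1/2}E_h(r)\|\le Cr^{-1/2}$. This gives
\begin{gather*}
\|E_h(r)\|\le C\min(1,h^2/r),\qquad\|E_h(r)A^{-1}\|\le Ch^2,\\
\|A^{1/2}E_h(r)\|\le C\min(r^{-1/2},h/r).
\end{gather*}

It remains to bound $B=e^{-rA_h}P_h-\wt S(t,s)$. If $n(s)=n(t)$, then $r\le\Delta t$ and $B=e^{-rA_h}P_h$, so $B$ satisfies \eqref{eq:E1}. Otherwise put $j=n(t)-n(s)-1$ and $\tau=r/\Delta t\in(j,j+2)$. Then $B=b(\Delta tA_h)P_h$, with
$$
b(z)=e^{-\tau z}-\frac{R(z)^j}{1+\theta z},\qquad R(z)=1-\frac z{1+\theta z}.
$$

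For $0<z\le1$ we have $0\le R(z)\le e^{-z/2}$ and $|R(z)-e^{-z}|\le Cz^2$. Hence
$$
|R(z)^j-e^{-jz}|\le Cjz^2e^{-jz/2}\le Cze^{-jz/4}.
$$
Moreover $|e^{-\tau z}-e^{-jz}|\le2ze^{-jz}$ and $|1-(1+\theta z)^{-1}|\le z$. Thus $|b(z)|\le Cze^{-\tau z/4}$.

For $z\ge1$ we have $|R(z)|\le q=\max\big(\frac\theta{1+\theta},\frac{1-\theta}\theta\big)<1$. Hence
$$
|b(z)|\le e^{-\tau}+Cq^\tau,\qquad z^{1/2}|b(z)|\le C\tau^{-1/2}e^{-\tau/2}+Cq^\tau.
$$

Combining the two cases, we get for all $z>0$
$$
|b(z)|\le C\min(1,\tau^{-1},z),\qquad z^{1/2}|b(z)|\le C\min(\tau^{-1/2},\tau^{-1}).
$$
Since $\|A^{1/2}B\|=\|A_h^{1/2}B\|$, the operator $B$ satisfies \eqref{eq:E1}. Also
$$
\|BA^{-1}\|\le\|BA_h^{-1}P_h\|+\|B\|\,\|D_h\|\le C(\Delta t+h^2),
$$
which gives \eqref{eq:E2}. The same computation with $j=n(t)$ and $\tau=t/\Delta t$, without the factor $(1+\theta z)^{-1}$, gives $|e^{-\tau z}-R(z)^j|\le C\min(1,\tau^{-1})$. This proves \eqref{eq:E3}.\fin

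\end{document}
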